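\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\begin{document}

\title{Arbitrarily large wormholes with nonexotic matter in Born-Infeld gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known regular, asymptotically flat wormholes of Eddington-inspired Born-Infeld gravity (EiBI) without exotic matter have a negative coupling $\kappa$, a radial pressure $p_r=-\rho$ and a throat smaller than $\sqrt{|\kappa|}$. We show that the limit on the size can be removed, and that this is possible only for $\kappa>0$. For arbitrary static, spherically symmetric matter obeying the null energy condition, we first prove that a regular wormhole must contain a sphere on which $p_r=1/\kappa$, and that for $\kappa<0$ its throat radius cannot exceed $\sqrt{|\kappa|}$. We then prove that, for $\kappa>0$, a Maxwell field and a canonical massless scalar field support a wormhole of every throat radius $r_0>(3/2)^{1/4}\sqrt{\kappa}$. These wormholes satisfy all the energy conditions. They have two asymptotically flat ends of positive mass, continuous curvature and no horizon, and they are geodesically complete. For large throats we obtain the profile by quadrature and derive the mass-radius relation $M^2\simeq r_0^3/(4\sqrt{3\kappa})$.
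\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole joins two asymptotic regions through a throat that is not hidden behind a horizon \cite{morris,visser}. Radial light rays converge on their way to the throat and diverge after crossing it, so the null convergence condition (NCC) has to fail. In general relativity (GR) the null energy condition (NEC) then fails as well. This is why the Ellis-Bronnikov wormhole needs a scalar field with negative kinetic energy \cite{ellis,bronnikov}.

In modified gravity the two conditions are distinct, and ordinary matter may be enough to hold a throat open. Examples in several theories can be found in \cite{kanti,galiakhmetov} and, more recently, in \cite{cataldo,banerjee}. Such theories usually contain a length scale, which observations require to be small. It is therefore important to know whether their wormholes can be much larger than this length.

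We study this question in Eddington-inspired Born-Infeld gravity (EiBI) \cite{deser,vollick,banados}, where the length is $\sqrt{|\kappa|}$. The theory and the bounds on $\kappa$ are reviewed in \cite{review}. The EiBI wormholes of \cite{harko,tamang} use exotic matter. Nonexotic ones were found with a Maxwell field \cite{olmo2014} and with anisotropic fluids \cite{shaikh2015,menchon}. The work closest to ours is that of Shaikh \cite{shaikh2018}, who solved the static, spherically symmetric equations for every source with $p_r=-\rho$. In that class a regular nonexotic wormhole requires $\kappa<0$, and it is free of horizons only if its throat radius obeys $r_0<\sqrt{|\kappa|}$. A free scalar field was studied for both signs of $\kappa$ in \cite{afonso2017}. It gives large throats for $\kappa<0$, but the region behind them is neither asymptotically flat nor geodesically complete. A map to GR \cite{afonso2018} has since produced further scalar objects \cite{afonso2019}, rotating black holes \cite{guerrero} and multicenter solutions \cite{olmo2020}. For $\kappa>0$, a neck obeying the NEC was found numerically in \cite{bouhmadi}. It lies on the wall of an expanding vacuum bubble and does not join two asymptotically flat regions. To our knowledge, no regular, asymptotically flat, nonexotic wormhole has been obtained either with $\kappa>0$ or with $r_0>\sqrt{|\kappa|}$.

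Here we drop the assumption $p_r=-\rho$. We show that for $\kappa<0$ the limit on the size holds for all matter obeying the NEC. For $\kappa>0$ we find a different type of throat, and we prove that it gives wormholes of arbitrarily large size. The source is not a fluid fitted to a chosen metric. It consists of a Maxwell field and a massless scalar field, both minimally coupled and with the usual signs.

Section \ref{sec:eibi} puts the field equations in a form that remains regular at a throat. Section \ref{sec:size} derives the restrictions that hold for arbitrary matter. The new wormholes are constructed in Sec.~\ref{sec:wormholes}, and their large-throat limit is worked out in Sec.~\ref{sec:large}. Section \ref{sec:conclusion} summarizes the results and their limitations.

\section{Eddington-inspired Born-Infeld gravity}
\label{sec:eibi}

We set $8\pi G$ and the speed of light to one and take a vanishing cosmological constant. The action is \cite{banados}
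\begin{equation}
\mathcal S=\frac1\kappa\int d^4x\left[\sqrt{-\det\left(g_{\mu\nu}+\kappa R_{\mu\nu}\right)}-\sqrt{-g}\right]+\mathcal S_M ,
\end{equation}
where $R_{\mu\nu}$ is the symmetrized Ricci tensor of an independent connection, and matter couples only to the physical metric $g_{\mu\nu}$. On shell the connection is the Levi-Civita connection of an auxiliary metric $q_{\mu\nu}$, with inverse $q^{\mu\nu}$, and
\begin{equation}
\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-\kappa T^{\mu\nu}),\qquad
q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}.
\label{eq:field}
\end{equation}

We use the proper radial distance $l$, denote $d/dl$ by a prime, and write
\begin{equation}
ds_g^2=-N^2(l)\,dt^2+dl^2+r^2(l)\,d\Omega^2,\qquad
T^\mu{}_\nu={\rm diag}(-\rho,p_r,p_\theta,p_\theta).
\label{eq:g}
\end{equation}
Let
\begin{equation}
a=1+\kappa\rho,\qquad b=1-\kappa p_r,\qquad c=1-\kappa p_\theta,\qquad \sigma=c\sqrt{ab}.
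\end{equation}
As in \cite{shaikh2018}, we work on the branch $a,b,c\geq0$, which contains the vacuum. Where $abc>0$, the first of Eqs.~(\ref{eq:field}) gives
\begin{equation}
ds_q^2=-n^2dt^2+\frac{\sigma}{b}\,dl^2+H^2d\Omega^2,\qquad
n^2=\frac{\sigma}{a}N^2,\qquad H^2=r^2\sqrt{ab}.
\label{eq:q}
\end{equation}
We also define
\begin{equation}
D=Nr^2,\qquad U=Db\,\frac{n'}{n},\qquad P=Db\,\frac{H'}{H},\qquad Z=n^2H^2=N^2r^2bc,
\label{eq:def}
\end{equation}
so that
\begin{equation}
Z'=2Nc\,(P+U).
\label{eq:Z}
\end{equation}
With indices raised by $q^{\mu\nu}$, the Ricci and Einstein tensors of (\ref{eq:q}) have the components
\begin{equation}
R^t{}_t=-\frac{U'}{D\sigma},\qquad
R^\theta{}_\theta=\frac1{H^2}-\frac{P'}{D\sigma},\qquad
G^l{}_l=\frac{P(P+2U)}{D^2b\sigma}-\frac1{H^2}.
\end{equation}
The second of Eqs.~(\ref{eq:field}) reads $\kappa R^\mu{}_\nu=\delta^\mu_\nu-\sigma^{-1}{\rm diag}(a,b,c,c)$. It is therefore equivalent to
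\begin{align}
U'&=\frac{D}{\kappa}(a-\sigma),\label{eq:U}\\
P'&=Nc\left(1+\frac{r^2-H^2}{\kappa}\right),\label{eq:P}\\
P(P+2U)&=Z+\frac{D^2b}{2\kappa}(a-b+2c-2\sigma).\label{eq:constraint}
\end{align}
The right-hand sides stay continuous when $a$, $b$ or $c$ vanishes.

Let $\mathcal C$ be the left-hand side of (\ref{eq:constraint}) minus its right-hand side. We write
\[
D^2b(a-b+2c-2\sigma)=N^2H^4-(Db)^2+2Z(r^2-H^2)
\]
and differentiate, using (\ref{eq:def}), (\ref{eq:U}) and (\ref{eq:P}). The result is
\begin{equation}
\mathcal C'=\frac{D^2b}{\kappa}\left[b'-(a-b)\frac{N'}{N}-2(c-b)\frac{r'}{r}\right].
\label{eq:bianchi}
\end{equation}
The field equations thus imply
\begin{equation}
b'=(a-b)\frac{N'}{N}+2(c-b)\frac{r'}{r},
\label{eq:cons}
\end{equation}
which is the conservation law $\nabla_\mu T^{\mu\nu}=0$. Conversely, for conserved matter, Eqs.~(\ref{eq:U}) and (\ref{eq:P}) make $\mathcal C$ a constant.

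\section{Energy conditions and the size of the throat in EiBI gravity}
\label{sec:size}

By a \emph{regular wormhole} we mean a configuration (\ref{eq:g}) on $-\infty<l<\infty$ with the following properties.
\begin{enumerate}
\item[(i)] $N$ and $r$ are positive and of class $C^2$, and $\rho$, $p_r$, $p_\theta$ are continuous.
\item[(ii)] As $l\to\pm\infty$, $r\to\infty$, $N$ tends to a positive constant and $T^\mu{}_\nu\to0$.
\item[(iii)] Except at isolated values of $l$ where $abc=0$, we have $a,b,c>0$, the fields are smooth and Eqs.~(\ref{eq:field}) hold.
\end{enumerate}
We call the exceptional spheres in (iii) \emph{degenerate}. They have to be allowed, since the throats found in \cite{shaikh2018} have $a=b=0$. The throat radius is $r_0=\min r$.

We shall prove the following. \emph{A regular wormhole with $\rho+p_r\geq0$ contains a degenerate sphere, and $p_r=1/\kappa$ on every such sphere. If $\kappa<0$, then}
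\begin{equation}
r_0\leq\sqrt{|\kappa|}.
\label{eq:bound}
\end{equation}
No equation of state is assumed. The bound is sharp, because the Maxwell wormholes of \cite{olmo2014,shaikh2015,shaikh2018} realize every $r_0<\sqrt{|\kappa|}$. Below, $k$ denotes a positive constant whose value may change from one inequality to the next.

\subsection{The degenerate sphere}

Define $\lambda$ by $d\lambda=Nc\,dl$. It is an affine parameter for the radial null geodesics of $q_{\mu\nu}$, and $R^l{}_l-R^t{}_t=-(2n^2/H)\,d^2H/d\lambda^2$. The field equations give
\begin{equation}
\frac{d^2H}{d\lambda^2}=-\frac{H}{2n^2\sigma}\,(\rho+p_r).
\label{eq:focus}
\end{equation}
Thus the NEC implies radial null convergence for the auxiliary metric, although it does not for the physical one. This use of the auxiliary metric follows the Einstein-frame description of \cite{delsate,afonso2018}. If there were no degenerate sphere, $H$ would be a concave function of $\lambda$ tending to $+\infty$ at both ends of its interval of definition. This is impossible.

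Let $l=l_0$ be a degenerate sphere. By (\ref{eq:U}) and (\ref{eq:P}), $U$ and $P$ have finite limits $U_0$ and $P_0$ as $l\to l_0^+$. Suppose that $b(l_0)>0$. Then $n'/n$ and $H'/H$ are bounded, so $n$ and $H$ have positive limits. Since $H^4=r^4ab$ and $Z=N^2r^2bc$, both $a$ and $c$ are positive at $l_0$, which is a contradiction. Hence
\begin{equation}
b(l_0)=H(l_0)=Z(l_0)=0,\qquad P_0(P_0+2U_0)=0,
\label{eq:deg}
\end{equation}
where the last relation follows from (\ref{eq:constraint}). The first relation says that $p_r=1/\kappa$. Moreover, the right-hand side of (\ref{eq:cons}) is continuous, so $b$ is $C^1$ across $l_0$. Since $b\geq0$, we also have $b'(l_0)=0$.

\subsection{Negative $\kappa$}

For $\kappa<0$ the NEC gives $0\leq a\leq b$. We first show that $P_0\leq0$. Put $I(l)=\int_{l_0}^l c\,dl$ for $l$ slightly larger than $l_0$. Equation (\ref{eq:cons}) gives $b'\leq k(b+c)$, and Gronwall's inequality then gives $b\leq kI$.

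Suppose that $P_0>0$. By (\ref{eq:deg}), $P_0+U_0=P_0/2>0$, so integrating (\ref{eq:Z}) gives $bc\geq kI$. Together with $b\leq kI$, this shows that $c$ is bounded below by a positive constant. Therefore $I\geq k(l-l_0)$. As $c$ is also bounded above, $bc\geq kI$ now gives $b\geq k(l-l_0)$. This contradicts $b'(l_0)=0$, and so $P_0\leq0$.

Now suppose that $r^2(l_0)>|\kappa|$. Since $H(l_0)=0$, Eq.~(\ref{eq:P}) gives $P'<0$ just to the right of $l_0$. There $P<0$, and hence $H'<0$. But a nonnegative function cannot decrease from the value zero. Thus $r(l_0)\leq\sqrt{|\kappa|}$, which proves (\ref{eq:bound}).

\subsection{Positive $\kappa$}

For $\kappa>0$ the radial pressure on a degenerate sphere is positive. This cannot happen if $p_r=-\rho\leq0$, which explains why this sign was excluded in \cite{shaikh2018}. To see which matter is needed, suppose that the source is $C^2$ and that $a,c>0$ on a degenerate sphere of radius $r_*$. Equations (\ref{eq:q}) and (\ref{eq:def}) give
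\begin{equation}
U=D\left[\frac{b'}4+b\left(\ln\frac{Nc^{1/2}}{a^{1/4}}\right)'\right],\qquad
P=D\left[\frac{b'}4+b\left(\ln (ra^{1/4})\right)'\right].
\end{equation}
On the sphere we therefore have $U=P=0$ and $U'=P'=Db''/4$. Comparison with (\ref{eq:U}) and (\ref{eq:P}) yields $\kappa b''/4=a=c\,(1+\kappa/r_*^2)$. The matter must thus satisfy
\begin{equation}
p_r=\frac1\kappa,\qquad \rho+p_\theta=\frac{1-\kappa p_\theta}{r_*^2}.
\label{eq:throat}
\end{equation}
These conditions put no upper limit on $r_*$. If $r'=0$ on the sphere, Eq.~(\ref{eq:cons}) gives $N'=0$, and its derivative gives
\begin{equation}
\frac{N''}{N}+\frac{2}{1+\kappa/r_*^2}\,\frac{r''}{r}=\frac4\kappa .
\label{eq:tidal}
\end{equation}

A throat of this type is a spatial analogue of the EiBI cosmological bounce \cite{banados}, with the opposite sign of $\kappa$. The limiting pressure $1/\kappa$ is known from scalar field cosmology \cite{cho}. A Maxwell field alone cannot meet the first condition in (\ref{eq:throat}). A static massless scalar alone cannot meet the second, since it has $\rho+p_\theta=0$. The two fields together can meet both.

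\section{Wormholes of arbitrary size satisfying all the energy conditions}
\label{sec:wormholes}

We take
\begin{equation}
\mathcal S_M=-\frac12\int d^4x\sqrt{-g}\left(\partial_\mu\phi\,\partial^\mu\phi+F_{\mu\nu}F^{\mu\nu}\right).
\label{eq:matter}
\end{equation}
The matter equations are solved by $\phi'=\sqrt2\,\Sigma/D$ and $F_{lt}=QN/r^2$, with constant charges $\Sigma$ and $Q$. In terms of $S=\kappa\Sigma^2/D^2$ and $E=\kappa Q^2/r^4$,
\begin{equation}
\kappa\rho=S+E,\qquad \kappa p_r=-\kappa p_\theta=S-E.
\end{equation}
This source obeys (\ref{eq:cons}) identically. It has $\rho\geq|p_r|=|p_\theta|$ and $\rho+p_r+2p_\theta=2Q^2/r^4\geq0$, so the null, weak, dominant and strong energy conditions all hold.

Our main result is the following. \emph{Let $\kappa>0$. For every $r_0>(3/2)^{1/4}\sqrt\kappa$, EiBI gravity coupled to (\ref{eq:matter}) has a geodesically complete regular wormhole with throat radius $r_0$ and charge $Q=r_0$. The functions $N$ and $r$ are even in $l$ and analytic for $l\neq0$. They satisfy $r''(0)>0$, $r'>0$ for $l>0$, and}
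\begin{equation}
N=1-\frac Mr+O(r^{-2}),\qquad |r'|=1-\frac Mr+O(r^{-2}),\qquad M>0,
\label{eq:flat}
\end{equation}
\emph{at both ends.}

We prove this by constructing the solution on $l\geq0$ and reflecting it.

\subsection{Reduced equations}

We measure lengths in units of $\sqrt\kappa$. We also rescale $t$ so that $\Sigma=1$, and restore the normalization $N(\infty)=1$ at the end. We have
\begin{equation}
a=1+E+S,\qquad b=1+E-S,\qquad c=1-E+S=2-b,
\end{equation}
so the conditions (\ref{eq:throat}) at $r_*=r_0$ require $Q^2=r_0^2$. We make this choice and put
\begin{equation}
\epsilon=\frac1{r_0^2}<\sqrt{\frac23},\qquad u=\frac r{r_0},\qquad y=\sqrt{ab},\qquad W=U-P.
\end{equation}
The unknowns are $u$, $y$, $P$ and $W$. The other quantities are determined by
\begin{equation}
E=\frac{\epsilon}{u^4},\qquad S=\sqrt{(1+E)^2-y^2},\qquad D=S^{-1/2},\qquad b=\frac{y^2}{a}.
\end{equation}

Since $H^2=r^2y$, the definition of $P$ is equivalent to
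\begin{equation}
y'=\frac{2aP}{Dy}-2y\frac{u'}{u},
\label{eq:y}
\end{equation}
which in turn gives
\begin{equation}
SS'=2(1-E^2-S^2)\frac{u'}{u}-\frac{2aP}{D}.
\label{eq:S}
\end{equation}
Since $n^2/H^2=c/(r^6Sa)$, the definition of $W$ is equivalent to
\begin{equation}
\frac{2W}{Db}=\left(\ln\frac{c}{u^6Sa}\right)'=-\frac{K}{acS}\,S'+\left[\frac{8E(1+S)}{ac}-6\right]\frac{u'}{u},
\label{eq:Wdef}
\end{equation}
where $K=ac-2ES=c^2+2E(1-E)$. We eliminate $S'$ and use the polynomial identity
\[
K(1-E^2-S^2)+3acS^2-4ES^2(1+S)=acJ,\qquad J=1-E^2+2S(S-E).
\]
Equation (\ref{eq:Wdef}) then becomes
\begin{equation}
\frac{u'}{u}=\frac{S^2}{DJb}\,(zP-W),\qquad z=\frac{bK}{cS^2}.
\label{eq:u}
\end{equation}
Finally, Eqs.~(\ref{eq:U}) and (\ref{eq:P}) become
\begin{equation}
P'=Dc\left(1+\frac{\epsilon}{u^2}-y\right),\qquad
W'=\frac{\epsilon D}{u^2}\left[b-2\left(1-\frac1{u^2}\right)\right],
\label{eq:PW}
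\end{equation}
and the constraint (\ref{eq:constraint}) becomes
\begin{equation}
P(3P+2W)=b+DbP'.
\label{eq:con2}
\end{equation}

Equations (\ref{eq:y}), (\ref{eq:u}) and (\ref{eq:PW}) form a closed first-order system. We study it in the open region
\begin{equation}
\mathcal O:\qquad u>1,\qquad 0<y<1+E.
\end{equation}
There $E\leq\epsilon$, $c>1-\epsilon$ and $J\geq1-\tfrac32\epsilon^2>0$, so the system is analytic. The bound on $J$ is the reason for the restriction on $r_0$.

\subsection{Solution near the throat}

The throat $u=1$, $y=0$ is a singular point of the system. We substitute
\begin{equation}
y=l\xi_1,\qquad P=l\xi_2,\qquad \ln u=l^2\xi_3,\qquad W=l^3\xi_4
\end{equation}
and obtain
\begin{align}
l\xi_1'&=-\xi_1+\frac{2a\xi_2}{D\xi_1}-2l^2\xi_1X,\nonumber\\
l\xi_2'&=-\xi_2+Dc\left(1+\frac{\epsilon}{u^2}-l\xi_1\right),\nonumber\\
l\xi_3'&=-2\xi_3+X,\qquad X=\frac1{DJ}\left(\frac{K\xi_2}{c}-\frac{aS^2\xi_4}{\xi_1^2}\right),\nonumber\\
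l\xi_4'&=-3\xi_4+\frac{\epsilon D}{u^2}\left[\frac{\xi_1^2}{a}-\frac{2\,(1-e^{-2l^2\xi_3})}{l^2}\right].
\label{eq:fuchs}
\end{align}
The right-hand sides are analytic in $(l,\xi,\epsilon)$ near $l=0$ when $\xi_1\neq0$. At $l=0$,
\[
S=1+\epsilon,\qquad a=2S,\qquad c=2,\qquad J=(3-\epsilon)S,\qquad K=2(2-\epsilon)S,
\]
and all four right-hand sides vanish at the point $\xi^0$ given by
\begin{equation}
\xi_1^0=2\sqrt2\,(1+\epsilon),\quad
\xi_2^0=2\sqrt{1+\epsilon},\quad
\xi_3^0=\frac{(1+\epsilon)(12-7\epsilon)}{18-7\epsilon},\quad
\xi_4^0=\frac{8\epsilon\sqrt{1+\epsilon}}{18-7\epsilon}.
\end{equation}
Their Jacobian with respect to $\xi$ is block triangular at this point. The $(\xi_1,\xi_2)$ block has eigenvalues $-2$ and $-1$. The $(\xi_3,\xi_4)$ block is
\begin{equation}
\begin{pmatrix}-2&-[4D(3-\epsilon)]^{-1}\\ -4\epsilon D&-3\end{pmatrix}.
\end{equation}
Its eigenvalues solve $(\mu+2)(\mu+3)=\epsilon/(3-\epsilon)<1$, so both are negative.

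With $\tau=\ln l$, Eqs.~(\ref{eq:fuchs}) and $dl/d\tau=l$ form an analytic autonomous system. The point $(0,\xi^0)$ is a hyperbolic equilibrium with one positive eigenvalue, and its stable subspace is $l=0$. We now use the unstable manifold theorem \cite{coddington,cabre}: a hyperbolic equilibrium of an analytic vector field has an analytic local unstable manifold, which is tangent to the unstable eigenspace and depends continuously on parameters. Here this manifold is a curve transverse to $l=0$. It is therefore the graph of an analytic solution $\xi(l)$ of (\ref{eq:fuchs}) with $\xi(0)=\xi^0$.

Since $\xi_1^0>0$ and $\xi_3^0>0$, this solution lies in $\mathcal O$ and has $u'>0$ for small $l>0$. The quantity $\mathcal C$ is constant by (\ref{eq:bianchi}) and tends to zero as $l\to0$. Hence the constraint (\ref{eq:con2}) holds, and we have a solution of all the field equations. With $\kappa$ restored and $\epsilon=\kappa/r_0^2$, the metric near the throat is
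\begin{align}
\frac{r}{r_0}&=1+\frac{(1+\epsilon)(12-7\epsilon)}{18-7\epsilon}\,\frac{l^2}{\kappa}+O(|l|^3),\nonumber\\
\frac{N}{N(0)}&=1+\frac{12}{18-7\epsilon}\,\frac{l^2}{\kappa}+O(|l|^3).
\label{eq:series}
\end{align}
As a check, these coefficients satisfy (\ref{eq:tidal}).

\subsection{Continuation away from the throat}

Let $(0,l_*)$ be the maximal interval on which the solution exists in $\mathcal O$. Because $y<1+E$ and $\epsilon/u^2\geq E$, we have
\begin{equation}
P'>0,\qquad U'=D(a-cy)>DEb\geq0.
\end{equation}
So $P$ and $U$ are positive, and $H$ and $n$ are increasing.

The main step is to show that $u'>0$ on the whole interval. Suppose not, and consider the first zero of $u'$. At that point $W=zP$ and $E'=0$, while (\ref{eq:S}) gives $S'=-2aDP<0$. Write
\begin{equation}
z=\frac bS\left[\frac cS+\frac{2E(1-E)}{cS}\right].
\end{equation}
The bracket exceeds one and is a decreasing function of $S$ at fixed $E$. Also, $\partial_S\ln(b/S)=-(1+E)/(bS)$. At the point in question we therefore have
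\begin{equation}
z\geq\frac bS,\qquad z'\geq\frac{2a(1+E)}{bS}\,DPz,\qquad (3+2z)P^2>b,
\end{equation}
where the last inequality comes from (\ref{eq:con2}). Combining these with $S+b=1+E$ and $a\geq2S$, we find
\begin{equation}
z'P>\frac{2a(1+E)D}{S}\,\frac{z}{3+2z}
\geq\frac{2a(1+E)D}{S}\,\frac{b}{3S+2b}
\geq\frac43Db .
\end{equation}
On the other hand, $W'\leq\epsilon Db$ by (\ref{eq:PW}). Hence $(zP-W)'=z'P+zP'-W'>0$. This is impossible at the first zero of a function that was positive before. Thus $u'>0$ on $(0,l_*)$.

Next, fix $l_1\in(0,l_*)$ and consider $l\geq l_1$. We write $f\asymp g$ if $f/g$ lies between two positive constants. The function $n^2H^4=cy^3/(aS)$ is increasing and $c\leq a$, so $y^3\geq kS$. Since $S^2+y^2\geq1$, it follows that $y$ is bounded away from zero. Consequently
\begin{equation}
a\asymp b\asymp c\asymp1,\qquad r\asymp H,\qquad N\asymp n,\qquad D\asymp nH^2 .
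\label{eq:comparable}
\end{equation}
Now $P',U'\leq kD$, and $D$ is comparable to an increasing function, so $P,U\leq k(1+l)D$. By (\ref{eq:def}), $n'/n$ and $H'/H$ are then at most $k(1+l)$. If $l_*$ were finite, $u$, $D$, $P$ and $W$ would be bounded, while $u-1$, $y$ and $S=D^{-2}$ would stay away from zero. The solution would remain in a compact subset of $\mathcal O$ and could be continued. Hence $l_*=\infty$.

\subsection{Asymptotic flatness}

We return to the parameter $\lambda$, which tends to infinity with $l$ because $Nc\geq k$. In terms of it,
\begin{align}
\frac{dP}{d\lambda}&=1-\frac1{u^2}+\Theta,&
\frac{dU}{d\lambda}&=\frac{b}{cu^2}+\Theta,&
\frac{dZ}{d\lambda}&=2(P+U),\nonumber\\
\frac{d\ln H}{d\lambda}&=\frac PZ,&
\frac{d\ln n}{d\lambda}&=\frac UZ,
\label{eq:lambda}
\end{align}
where $\Theta=r^2(1+E-y)=r^2S^2/(1+E+y)$. Since $r^2S=bc/Z$ and $bc\leq1$,
\begin{equation}
S\leq\frac{\epsilon}{u^2Z},\qquad 0<\Theta\leq\frac{\epsilon}{u^2Z^2}.
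\label{eq:Theta}
\end{equation}

For $l\geq l_1$, both $dP/d\lambda$ and $dU/d\lambda$ are positive and bounded, and $dP/d\lambda\geq1-u^{-2}(l_1)>0$. Thus $P\asymp\lambda$ and $Z\asymp\lambda^2$ for large $\lambda$. It follows that $P/Z\geq\delta/\lambda$ for some $0<\delta<1/2$, and so $u\geq k\lambda^\delta$. Equations (\ref{eq:lambda}) then give $U=O(\lambda^{1-2\delta})$. Hence $U/Z$ is integrable, and $n$ has a finite positive limit $N_\infty$.

We now have $r\asymp\sqrt Z/n\asymp\lambda$. Therefore $E$ and $S$ are $O(r^{-4})$, and $a$, $b$, $c$ and $n/N$ are all $1+O(r^{-4})$. Using (\ref{eq:lambda}) again, we find $N=N_\infty+O(r^{-1})$ and $U=U_\infty+O(r^{-1})$, with $U_\infty>0$. The constraint (\ref{eq:constraint}) gives $(P+U)^2=Z+O(1)$, that is, $P=Nr-U_\infty+O(r^{-1})$. From (\ref{eq:u}) and (\ref{eq:def}),
\begin{equation}
r'=\frac{P}{Nr}+O(r^{-4})=1-\frac Mr+O(r^{-2}),\qquad
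\frac{d\ln n}{dr}=\frac{U}{Dbr'}=\frac M{r^2}+O(r^{-3}),
\end{equation}
where $M=U_\infty/N_\infty>0$. Rescaling $t$ to set $N_\infty=1$ gives (\ref{eq:flat}).

\subsection{The complete spacetime}

We extend $N$ and $r$ to $l<0$ as even functions, keeping the same $\Sigma$ and $Q$. They are analytic on $l\geq0$ and have vanishing first derivatives at $l=0$, so the extensions are $C^2$. The curvature of the physical metric is therefore continuous. The energy-momentum tensor is $C^2$, and the scalar and Maxwell equations hold across the throat without sources. The functions $U$ and $P$ are odd and $C^1$, so Eqs.~(\ref{eq:U})--(\ref{eq:constraint}) hold at $l=0$ as well, with no thin shell. The auxiliary metric is singular at $l=0$, but the density $\sqrt{-q}\,q^{\mu\nu}$ is $C^2$ there.

Since $N$ lies between two positive constants, there is no horizon. Along any geodesic, conservation of energy and angular momentum, together with $r\geq r_0$, bounds the derivatives of $t$ and $l$ and the angular velocity with respect to the affine parameter. Every geodesic is therefore complete. The flare-out condition $r''(0)>0$ holds by (\ref{eq:series}), so the physical metric violates the NCC at the throat while the matter obeys all the energy conditions. This completes the proof.

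\section{The limit of a large throat}
\label{sec:large}

\subsection{Profile near the throat}

The reduced system and its local solution are regular at $\epsilon=0$. As $r_0\to\infty$, the solution therefore converges on bounded intervals of $l$ to the one with $\epsilon=0$. In that case $E=W=0$ and $a=c$, so (\ref{eq:Wdef}) gives $S=u^{-6}$ and $N/N(0)=u$. Eliminating $P$ between (\ref{eq:u}) and (\ref{eq:con2}) and restoring $\kappa$, we obtain the quadrature
\begin{equation}
\left(\frac{u'}{u}\right)^2=\frac{(1+S)^2(1-S)\left[1+2S-(1+S)\sqrt{1-S^2}\right]}{3\kappa\,(1+2S^2)^2},\qquad S=u^{-6}.
\label{eq:profile}
\end{equation}
The right-hand side is positive and bounded for $0<S<1$. The limiting solution thus exists for all $l>0$ and has $u\to\infty$. In the units of Sec.~\ref{sec:wormholes}, Eq.~(\ref{eq:con2}) shows that $U=P\to P_*=1/\sqrt3$ along it.

Near the throat, (\ref{eq:profile}) gives $\ln u=\frac23l^2-\frac{4\sqrt2}{9}|l|^3+\cdots$ in the same units. For large $r_0$ the metric is therefore $C^2$ but not $C^3$ at the throat.

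\subsection{Mass and redshift}

We again use the units of Sec.~\ref{sec:wormholes}. We fix a large $L$, put $\lambda=0$ at $l=L$, and label values there by a subscript $L$. In this subsection $o(1)$ denotes a quantity that tends to zero, uniformly in $\lambda\geq0$, when first $\epsilon\to0$ and then $L\to\infty$. The limiting solution gives
\begin{gather}
P_L=P_*+o(1),\qquad U_L=P_*+o(1),\qquad u_L^{-1}=o(1),\nonumber\\
Z_L=\epsilon u_L^4\,[1+o(1)],\qquad (H/n)_L=r_0^3\,[1+o(1)].
\end{gather}
Also, $W_L=O(\epsilon)$ at fixed $L$ by (\ref{eq:PW}).

Since $u$, $Z$, $P$ and $U$ increase, (\ref{eq:Theta}) shows that $a$, $b$ and $c$ are $1+o(1)$, and that
\begin{equation}
\int_0^\infty\Theta\,d\lambda\leq\frac{\epsilon}{2(P_L+U_L)Z_L}=o(1).
\end{equation}
A first integration of (\ref{eq:lambda}) gives $U=P_*+(1+\lambda)o(1)$ and $P=P_*+\lambda+(1+\lambda)o(1)$. For $\lambda\geq2$ we thus have $P\geq3U$ and $Z\asymp\lambda^2$, and hence $d\ln H/d\ln Z\geq3/8$. It follows that $u^{-2}\leq k\,u_L^{-2}(1+\lambda)^{-3/2}$ for all $\lambda\geq0$, with $k$ independent of $\epsilon$ and $L$.

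With this bound we integrate (\ref{eq:lambda}) a second time, noting that $dW/d\lambda=-1+2/(cu^2)$. We find
\begin{gather}
U=P_*+o(1),\qquad Z=Z_L+\lambda\,[\lambda+4P_*+o(1)],\nonumber\\
W=W_L-\lambda+o(1)\min(\lambda,1).
\end{gather}
Since $d\ln(H/n)/d\lambda=-W/Z$, these estimates imply
\begin{equation}
\left|\frac{d}{d\lambda}\ln\frac{H}{n(\lambda+4P_*)}\right|
\leq\frac{|W_L|+Z_L+o(1)\min(\lambda,1)}{Z_L+\lambda(\lambda+1)} .
\end{equation}
The integral of the right-hand side over $\lambda\geq0$ is $O(\epsilon\ln\epsilon^{-1})+o(1)=o(1)$. As $\lambda\to\infty$, we have $H/n=\sqrt Z/n^2\sim\lambda/N_\infty^2$. Comparing with the value at $\lambda=0$, we obtain
\begin{equation}
N_\infty^2=\frac{4P_*}{r_0^3}\,[1+o(1)],\qquad U_\infty=P_*+o(1).
\end{equation}
Neither $N_\infty$ nor $U_\infty$ depends on $L$. After normalizing $N(\infty)=1$ and restoring $\kappa$, we conclude that
\begin{equation}
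M^2\simeq\frac{r_0^3}{4\sqrt{3\kappa}},\qquad
\Sigma^2\simeq3M^2,\qquad
N^2(0)\simeq\frac{\sqrt{3\kappa}}{4r_0},
\label{eq:mass}
\end{equation}
where the ratio of the two sides of each relation tends to one as $r_0/\sqrt\kappa\to\infty$.

The ratio $Q/M$ tends to zero in this limit, although the electric field is indispensable at the throat. The asymptotic charges approach those of the Janis-Newman-Winicour solution of GR \cite{jnw} with exponent $M/\sqrt{M^2+\Sigma^2}=1/2$. That solution has a naked singularity, whereas the present one has a throat at $r_0\ll M$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that regular, static, spherically symmetric wormholes obeying the NEC can be arbitrarily large in EiBI gravity if and only if $\kappa>0$. For $\kappa<0$, the limit $\sqrt{|\kappa|}$ on the throat radius, found in \cite{shaikh2015,shaikh2018} for $p_r=-\rho$, applies to all such matter. For $\kappa>0$, a Maxwell field and a canonical massless scalar field support a geodesically complete wormhole of positive mass for every $r_0>(3/2)^{1/4}\sqrt\kappa$, with all the energy conditions satisfied. The requirements $\kappa<0$ and $r_0<\sqrt{|\kappa|}$ of \cite{shaikh2018} are therefore both consequences of the choice $p_r=-\rho$.

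The result has several limitations. The lower threshold on $r_0$ comes from our estimate of $J$, and we do not claim that it is optimal. By (\ref{eq:series}), the curvature at the throat is of order $1/\kappa$ however large $r_0$ is, so the wormholes can be crossed by light and particles but the tidal forces are not small. The auxiliary metric is singular at the throat, and Sec.~\ref{sec:size} shows that no regular nonexotic wormhole in this theory can avoid such a degenerate sphere. Finally, we have not studied stability. Since a similar degeneracy accompanies the tensor instability of the EiBI bounce \cite{escamilla}, a perturbation analysis is the natural next step.

\end{document}
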